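# An elementary proof of the limit theory for self-normalized two sample tests with dependent functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Shao (2015) showed that their self-normalized statistic for comparing the covariance operators of two functional time series is asymptotically pivotal and has power against local alternatives. We give a short proof of this theorem, for independent samples and for dependent samples of asymptotically equal size. One mean square inequality for block sums reduces the problem to the central limit theorem for i.i.d. random vectors. The proof needs no invariance principle, maximal inequality, martingale or tightness criterion. The same argument yields their theorems on eigenvalues and eigenfunctions, without the additional summability conditions and without trimming.

## 1. Introduction

Tests for temporally dependent functional data usually involve a long run variance that is hard to estimate. Self-normalization (SN), developed by Lobato [12] and Shao [13], replaces it with a matrix built from recursive estimates. Zhang and Shao [15] used SN to compare the second-order properties of two functional time series. Their main theorem, Theorem 3.1, concerns the covariance operators. Two companion theorems concern eigenvalues and eigenfunctions.

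The theory in [15] rests on functional central limit theorems for the recursive estimates. For the companion theorems it also uses Bahadur representations, summable fourth cumulants of products of scores, and trimming. Related SN tests are studied by Dette *et al.* [7], Aue *et al.* [1] and Dette and Kutta [8], again through sequential processes. The last two papers assume more than four moments, and [1] obtains eigenfunction expansions that are uniform over all subsample sizes. The shortest earlier route to the main theorem that we know is to apply the Hilbert space invariance principle of Berkes *et al.* [3], as sharpened by Jirak [11], to the tensor squares of the data. That route leaves the main work, uniform control of the partial sums, inside the cited theorem.

Here we remove that work. An SN statistic depends on the partial sum path only through its endpoint and a quadratic integral. It is therefore enough to approximate the path in mean square *at each fixed time*. Under the dependence assumption of [15], cutting a sum into $b$ adjacent blocks and making them independent costs $O(b)$ in mean square, whatever the block lengths (Lemma S.1). Blocks of length one give a variance bound, which yields the power statement. Blocks of a large fixed length give the null distribution.

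Several ingredients are classical. Blocking goes back to Bernstein; see Berkes *et al.* [2] for independent approximations of separated block sums. Weak convergence in $L^p$ as a tool for integral functionals is treated by Cremers and Kadelka [6]. The use of ordinary central limit theorems for inconsistently studentized statistics appears in Sun [14]. The perturbation bounds below are versions of those in Bosq [5] and Hall and Hosseini-Nasab [9]. Our contribution is the short, complete argument that Lemma S.1 makes possible. All proofs are in the supplement that follows Section 3.

## 2. Methodology

Let $\mathbb H$ be a separable Hilbert space, and let $\mathbb S$ be the Hilbert space of Hilbert–Schmidt operators on $\mathbb H$. Write $|\cdot|$ for the Euclidean norm and $\|\xi\|_p=(E\|\xi\|^p)^{1/p}$. We observe centered stationary $\mathbb H$-valued sequences $X_1,\dots,X_{N_1}$ and $Y_1,\dots,Y_{N_2}$. With $N=N_1+N_2$, assume that $N_a/N\to\gamma_a\in(0,1)$ for $a=1,2$.

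For vectors $x_1,\dots,x_N\in\mathbb R^q$ and $\epsilon\in[0,1)$, define
$$
G_N(x;\epsilon)=Nx_N'V^{-1}x_N,\qquad 
V=\frac1{N^2}\sum_{k=\max(1,\lfloor N\epsilon\rfloor)}^N k^2(x_k-x_N)(x_k-x_N)' .
$$
We set $G_N=+\infty$ if $V$ is singular. Multiplying every $x_k$ by the same invertible matrix does not change $G_N$.

### 2.1. Covariance operator

Put $\mathcal X_i=X_i\otimes X_i$, $C_X=E\mathcal X_i$ and $\hat C_{X,m}=m^{-1}\sum_{i\le m}\mathcal X_i$, and likewise for $Y$. The pooled operators are
$$
\hat C_{XY}=N^{-1}(N_1\hat C_{X,N_1}+N_2\hat C_{Y,N_2}),\qquad \tilde C_{XY}=\gamma_1C_X+\gamma_2C_Y .
$$
Their orthonormal eigenfunctions, in order of decreasing eigenvalue, are $\hat\phi^j_{XY}$ and $\tilde\phi^j$. Fix $K$, let $d=K(K+1)/2$, and define $\Pi:\mathbb S\to\mathbb R^d$ by
$$
\Pi A=\operatorname{vech}\big(\langle A\tilde\phi^i,\tilde\phi^j\rangle\big)_{i,j\le K}.
$$
Define $\hat\Pi$ in the same way from the $\hat\phi^j_{XY}$. For $1\le k\le N$, let $k_a=\max(1,\lfloor kN_a/N\rfloor)$. The statistic of [15] for $H_{1,0}:C_X=C_Y$ is
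$$
G^{(1)}_N=G_N(\hat\alpha;0),\qquad \hat\alpha_k=\hat\Pi(\hat C_{X,k_1}-\hat C_{Y,k_2}).
$$
The maximum in $k_a$ only assigns values to a bounded number of initial terms left undefined in [15]. Omitting these terms would not affect the results.

### 2.2. Eigenvalues and eigenfunctions

Let $(\lambda_X^j,\phi_X^j)$ and $(\hat\lambda^j_{X,m},\hat\phi^j_{X,m})$ be the $j$th eigenpairs of $C_X$ and $\hat C_{X,m}$, and likewise for $Y$. In both samples, the $j$th recursive eigenfunctions are signed to have nonnegative inner product with $\hat\phi^j_{X,N_1}$. For fixed $M\le p$, set
$$
\hat\theta_k=\big(\hat\lambda^j_{X,k_1}-\hat\lambda^j_{Y,k_2}\big)_{j\le M},\qquad
\hat\eta_k=\big(\langle\hat\phi^j_{X,k_1}-\hat\phi^j_{Y,k_2},\hat\phi^s_{XY}\rangle\big)_{j\le M,\ j<s\le p}.
$$
The second vector has dimension $M_0=M(2p-M-1)/2$. The statistics $G_N^{(2)}=G_N(\hat\theta;\epsilon)$ and $G_N^{(3)}=G_N(\hat\eta;\epsilon)$ test, respectively,
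$$
H_{2,0}:\lambda_X^j=\lambda_Y^j\ \ (j\le M),\qquad H_{3,0}:\phi_X^j=\phi_Y^j\ \ (j\le M).
$$

## 3. Theoretical results

As in [15], dependence is measured in the sense of Hörmann and Kokoszka [10].

**Definition 3.1.** Let $Z_i=f(\varepsilon_i,\varepsilon_{i-1},\dots)$ take values in a separable Hilbert space, with $f$ measurable and the $\varepsilon_i$ i.i.d. Obtain $Z_m^{(m)}$ from $Z_m$ by replacing $(\varepsilon_j)_{j\le0}$ with an independent copy. The sequence is *$L^p$-$m$-approximable* if
$$
D_p(Z):=\|Z_1\|_p+\sum_{m\ge1}\|Z_m-Z_m^{(m)}\|_p<\infty .
$$

Let $B_q$ be a standard Brownian motion in $\mathbb R^q$, and put
$$
J_q(\epsilon)=\int_\epsilon^1\big(B_q(r)-rB_q(1)\big)\big(B_q(r)-rB_q(1)\big)'dr,\qquad W_q(\epsilon)=B_q(1)'J_q(\epsilon)^{-1}B_q(1).
$$

**Assumption 3.1.** The sequences $\{X_i\}$ and $\{Y_i\}$ are independent, and each is $L^4$-$m$-approximable.

**Assumption 3.2.** The sequence $\{(X_i,Y_i)\}$ is $L^4$-$m$-approximable, and $\gamma_1=\gamma_2$.

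**Assumption 3.3.** $\lambda_X^1>\dots>\lambda_X^{m_0+1}$ and $\lambda_Y^1>\dots>\lambda_Y^{m_0+1}$.

For a stationary vector sequence, write $\Sigma(Z)=\sum_{h\in\mathbb Z}\operatorname{Cov}(Z_0,Z_h)$. For bounded linear maps $\Pi_1,\Pi_2:\mathbb S\to\mathbb R^q$, define
$$
\Sigma(\Pi_1,\Pi_2)=\begin{cases}\gamma_1^{-1}\Sigma(\Pi_1\mathcal X)+\gamma_2^{-1}\Sigma(\Pi_2\mathcal Y)&\text{under Assumption 3.1},\\ 2\,\Sigma(\Pi_1\mathcal X-\Pi_2\mathcal Y)&\text{under Assumption 3.2.}\end{cases}
$$
The instances used below are the asymptotic covariance matrices of $\sqrt N\hat\alpha_N$, $\sqrt N\hat\theta_N$ and $\sqrt N\hat\eta_N$. This is how we read the positive definiteness conditions of [15]. Their formulas are in the supplement to that paper, which we have not consulted.

The local alternative is $H_{1,a}:C_X-C_Y=L\bar C/\sqrt N$, where $\bar C\in\mathbb S$ and $\Pi\bar C\ne0$. The laws of the data then depend on $N$, which [15] leaves implicit, and the hypotheses are understood to hold uniformly. That is, there is a constant $c_0$ such that, for each $L$ and all large $N$, the quantities $D_4(X)$ and $D_4(Y)$ are at most $c_0$, while $|\Pi\bar C|$ and the gaps in Assumption 3.3 are at least $1/c_0$. Throughout, $c$ denotes constants that do not depend on $N$, $L$ or $z$.

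**Theorem 3.1** ([15], Theorem 3.1). *Let Assumption 3.1 or 3.2 hold, together with Assumption 3.3 for some $m_0\ge K$.*

*(a) Under $H_{1,0}$, if $\Sigma(\Pi,\Pi)$ is positive definite, then $G_N^{(1)}\to^dW_d(0)$.*

*(b) Under $H_{1,a}$, for every $z>0$,*
$$
\limsup_{N\to\infty}P\big(G_N^{(1)}\le z\big)\le c(1+z)/L^2. \tag{3.1}
$$
*In particular, $G_N^{(1)}\to+\infty$ in probability as $N\to\infty$ and then $|L|\to\infty$.*

When the alternatives converge to a null model, Remark S.1 also identifies the limit for fixed $L$.

For the eigenvalues, let $\Lambda_XA=(\langle A\phi_X^j,\phi_X^j\rangle)_{j\le M}$, and define $\Lambda_Y$ likewise.

**Theorem 3.2.** *Let Assumption 3.1 or 3.2 hold, together with Assumption 3.3 for some $m_0\ge M$, and let $\epsilon\in[0,1)$. Under $H_{2,0}$, if $\Sigma(\Lambda_X,\Lambda_Y)$ is positive definite, then $G^{(2)}_N\to^dW_M(\epsilon)$. If instead $(\lambda_X^j-\lambda_Y^j)_{j\le M}=L\bar\lambda/\sqrt N$ with $\bar\lambda\neq0$, and $D_4(X),D_4(Y)\le c_0$ for large $N$, then $G_N^{(2)}$ satisfies (3.1).*

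For the eigenfunctions, the hypotheses of [15] refer to $\tilde\phi^j$ for $j\le p$. We make explicit that these are determined up to sign, that is, that the first $p$ eigenvalues of $\tilde C_{XY}$ are simple. Let $\mathcal R_X^j$ be the inverse of $\lambda_X^jI-C_X$ on $(\phi_X^j)^\perp$, extended by $\mathcal R_X^j\phi_X^j=0$. Put
$$
\Gamma_XA=\big(\langle\mathcal R_X^jA\phi_X^j,\tilde\phi^s\rangle\big)_{j\le M,\ j<s\le p},
$$
and define $\Gamma_Y$ likewise.

**Theorem 3.3.** *In this setting, let Assumption 3.1 or 3.2 hold, together with Assumption 3.3 for some $m_0\ge M$, and let $\epsilon\in[0,1)$. Under $H_{3,0}$, if $\Sigma(\Gamma_X,\Gamma_Y)$ is positive definite, then $G^{(3)}_N\to^dW_{M_0}(\epsilon)$.*

The last two results are Theorems 3.2 and 3.3 of [15], with Assumptions 3.4 and 3.5 of that paper removed and $\epsilon=0$ allowed.

## Supplement: proofs of the results in Section 3

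We use the central limit theorem for i.i.d. vectors, the continuous mapping theorem, and two other textbook facts.

* *Weyl's inequality.* The $j$th largest eigenvalues of nonnegative compact operators $A$ and $C$ differ by at most $\|A-C\|$.
* *The approximation theorem* ([4], Theorem 3.2). In a separable normed space, suppose that $w_{n,\ell}\Rightarrow v_\ell$ as $n\to\infty$ and $v_\ell\Rightarrow v$ as $\ell\to\infty$. If $\lim_\ell\limsup_nP(\|w_n-w_{n,\ell}\|>\delta)=0$ for all $\delta>0$, then $w_n\Rightarrow v$.

Let $\mu$ be Lebesgue measure on $(0,1]$ plus a unit mass at $1$. For random functions of $r\in(0,1]$, the symbols $\Rightarrow$ and $o_P(1)$ refer to $L^2(\mu)$, with norm $\|\cdot\|_\mu$. The map $u\mapsto u(1)$ is continuous on this space, and Fubini's theorem gives
$$
E\|u\|_\mu^2\le2\sup_r\|u(r)\|_2^2. \tag{S.1}
$$
The supremum is outside the expectation. This is why no maximal inequality is needed.

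### S.1. Covariance operator

**Lemma S.1.** *Let $\{Z_i\}$ be centered, with $D=D_2(Z)<\infty$. For a finite interval $I$ of integers, put*
$$
S_I=\sum_{i\in I}Z_i,\qquad T_I=E[S_I\mid\varepsilon_i,\ i\in I].
$$
*If $I$ is cut into consecutive intervals $I_1,\dots,I_b$, then the $T_{I_j}$ are independent and centered, and*
$$
\Big\|S_I-\sum_{j=1}^bT_{I_j}\Big\|_2\le D\sqrt{3b}. \tag{S.2}
$$
*In particular, the sums $S_n=Z_1+\dots+Z_n$ satisfy*
$$
\|S_n-S_m\|_2\le3D\,|n-m|^{1/2}. \tag{S.3}
$$

*Proof.* The $T_{I_j}$ are centered functions of disjoint sets of innovations, so they are independent. Let $R_I=S_I-T_I$. For $1\le m\le n$,
$$
Z_m-E[Z_m\mid\varepsilon_1,\dots,\varepsilon_n]=E\big[Z_m-Z_m^{(m)}\mid(\varepsilon_i)_{i\in\mathbb Z}\big].
$$
Sum over $m$. Jensen's inequality and stationarity give $\|R_I\|_2\le D$ for every interval $I$.

Fix $j<b$ and let $J=I_{j+1}\cup\dots\cup I_b$. The difference $\sum_{l>j}R_{I_l}-R_J=T_J-\sum_{l>j}T_{I_l}$ is centered and depends only on the innovations in $J$. It is thus independent of $R_{I_j}$, and
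$$
E\Big\langle R_{I_j},\sum_{l>j}R_{I_l}\Big\rangle=E\langle R_{I_j},R_J\rangle\le D^2 .
$$
Expanding the square gives $\|\sum_jR_{I_j}\|_2^2\le bD^2+2(b-1)D^2$, which proves (S.2). For (S.3), take blocks of length one and use $\|T_{\{i\}}\|_2\le D$. ∎

**Lemma S.2.** *Suppose also that $Z_i\in\mathbb R^q$, and let $w_n(r)=n^{-1/2}S_{\lfloor nr\rfloor}$ for real $n>0$. Then $w_n\Rightarrow\Sigma(Z)^{1/2}B_q$ as $n\to\infty$.*

*Proof.* Fix an integer $\ell\ge1$. Let $T_1,T_2,\dots$ be the i.i.d. vectors $T_I$ for the blocks $\{1,\dots,\ell\}$, $\{\ell+1,\dots,2\ell\}$, and so on. Set
$$
\Sigma_\ell=\operatorname{Cov}(T_1)/\ell,\qquad a=\lfloor n/\ell^2\rfloor,\qquad w_{n,\ell}(r)=n^{-1/2}\sum_{j\le a\lceil\ell r\rceil}T_j .
$$
This step function is a fixed linear function of its $\ell$ independent increments. Each increment tends in law to $N(0,\Sigma_\ell/\ell)$ by the i.i.d. central limit theorem. Hence
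$$
w_{n,\ell}\Rightarrow v_\ell,\qquad v_\ell(r)=\Sigma_\ell^{1/2}B_q(\lceil\ell r\rceil/\ell).
$$

For $h\ge1$ we have $\operatorname{Cov}(Z_0,Z_h)=E[Z_0(Z_h-Z_h^{(h)})']$, which is absolutely summable in $h$. So $\operatorname{Cov}(S_\ell)/\ell\to\Sigma(Z)$. Since $\|S_\ell-T_1\|_2\le D$, also $\Sigma_\ell\to\Sigma(Z)$. By continuity of Brownian paths, $v_\ell\to\Sigma(Z)^{1/2}B_q$ almost surely.

Finally, $w_{n,\ell}(r)$ uses at most $n/\ell$ blocks, and their total length differs from $\lfloor nr\rfloor$ by at most $n/\ell+\ell^2$. By (S.2) and (S.3),
$$
\sup_r\|w_n(r)-w_{n,\ell}(r)\|_2\le D(3/\ell)^{1/2}+3D(1/\ell+\ell^2/n)^{1/2}.
$$
Now apply (S.1) and the approximation theorem. ∎

Define the *path* of a sequence $x_1,\dots,x_N$ to be the function
$$
r\mapsto kN^{-1/2}x_k,\qquad k=\lceil Nr\rceil .
$$
With $t_N(r)=\lceil Nr\rceil/N$, the constant sequence $v/\sqrt N$ has path $t_Nv$. Write $\mathcal E_{X,m}=\hat C_{X,m}-C_X$, and likewise for $Y$. Let $U^X_N$ and $U^Y_N$ be the paths of $(\mathcal E_{X,k_1})_k$ and $(\mathcal E_{Y,k_2})_k$.

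**Lemma S.3.** *(i) For large $N$, $E\|U_N^X\|_\mu^2+E\|U_N^Y\|_\mu^2\le c$, where $c$ depends only on $\gamma_1$ and on an upper bound for $D_4(X)$ and $D_4(Y)$.*

*(ii) If the laws do not depend on $N$ and Assumption 3.1 or 3.2 holds, then*
$$
\Pi_1U_N^X-\Pi_2U_N^Y\Rightarrow\Sigma(\Pi_1,\Pi_2)^{1/2}B_q .
$$

*Proof.* Take $Z_i=\mathcal X_i-C_X$. As in [10], the inequality $\|x\otimes x-y\otimes y\|\le(\|x\|+\|y\|)\|x-y\|$ gives $D_2(Z)\le2D_4(X)^2$. We have $U_N^X(r)=(k/k_1)N^{-1/2}S_{k_1}$ and $k/k_1\le2N/N_1$. Thus (i) follows from (S.3) and (S.1).

For (ii), put $m=\lfloor\gamma_1Nr\rfloor$ and $\delta_N=|N_1/N-\gamma_1|$. Then
$$
\gamma_1\sqrt N\,U_N^X(r)-S_m=(\gamma_1k-k_1)S_{k_1}/k_1+(S_{k_1}-S_m).
$$
Here $|\gamma_1k-k_1|\le1+k\delta_N$ and $|k_1-m|\le3+N\delta_N$. By (S.3), the right side has $L^2$ norm $o(\sqrt N)$, uniformly in $r$. Let $w^X_n$ and $w^Y_n$ be the normalized partial sum processes of $\mathcal X_i-C_X$ and $\mathcal Y_i-C_Y$. By (S.1) and symmetry,
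$$
U_N^X=\gamma_1^{-1/2}w^X_{\gamma_1N}+o_P(1),\qquad U_N^Y=\gamma_2^{-1/2}w^Y_{\gamma_2N}+o_P(1).
$$
Under Assumption 3.1, apply Lemma S.2 to the two independent sequences $\Pi_1(\mathcal X_i-C_X)$ and $\Pi_2(\mathcal Y_i-C_Y)$. Under Assumption 3.2, apply it to their difference, with $n=N/2$. ∎

**Lemma S.4.** *Let $u_N$ be the path of $x_1,\dots,x_N\in\mathbb R^q$.*

*(i) If $u_N\Rightarrow\Sigma^{1/2}B_q$ with $\Sigma$ positive definite, then $G_N(x;\epsilon)\to^dW_q(\epsilon)$.*

*(ii) If $u_N=t_Nv+u$ for a vector $v$, then $G_N(x;\epsilon)\le z$ implies $|v|\le(1+2\sqrt z)\|u\|_\mu$.*

*Proof.* For a deterministic sequence $\epsilon_N\to\epsilon$,
$$
G_N=u_N(1)'V^{-1}u_N(1),\qquad V=\int_{\epsilon_N}^1\big(u_N-t_Nu_N(1)\big)\big(u_N-t_Nu_N(1)\big)'dr .
$$
In case (i), the continuous mapping theorem applied to $(u_N,t_N,\epsilon_N)$ gives
$$
(u_N(1),V)\to^d\big(\Sigma^{1/2}B_q(1),\ \Sigma^{1/2}J_q(\epsilon)\Sigma^{1/2}\big).
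$$
The Brownian bridge is continuous, and its values at $q$ distinct points of $(\epsilon,1)$ have a joint density, so they span $\mathbb R^q$ almost surely. Thus $J_q(\epsilon)$ is almost surely invertible, and (i) follows.

In case (ii), $v$ cancels from $V$, so $\operatorname{tr}V\le4\|u\|_\mu^2$. The claim follows from $|v+u(1)|^2\le G_N\operatorname{tr}V$. ∎

**Lemma S.5.** *Let $(\lambda,\phi)$ and $(\hat\lambda,\hat\phi)$ be the $j$th eigenpairs of nonnegative operators $C$ and $C+\mathcal E$ in $\mathbb S$, with $s=\langle\hat\phi,\phi\rangle\ge0$. If $\lambda$ is simple and at distance $g>0$ from the rest of the spectrum of $C$, then $\|\hat\phi-\phi\|\le3\|\mathcal E\|/g$.*

*Proof.* Let $F=\mathcal E-(\hat\lambda-\lambda)I$. By Weyl's inequality, its operator norm is at most $2\|\mathcal E\|$. Let $\mathcal R$ invert $\lambda I-C$ on $\phi^\perp$ and vanish on $\phi$. Its operator norm is at most $1/g$. The eigenvalue equation gives
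$$
(\lambda I-C)\hat\phi=F\hat\phi,\qquad\text{and hence}\qquad \hat\phi-s\phi=\mathcal RF\hat\phi. \tag{S.4}
$$
Therefore $\|\hat\phi-\phi\|^2=2(1-s)\le2(1-s^2)\le8\|\mathcal E\|^2/g^2$. ∎

**Proof of Theorem 3.1.** Under either hypothesis, Lemma S.3(i) at $r=1$ gives $\|\hat C_{XY}-\tilde C_{XY}\|=o_P(1)$. Also $\|\tilde C_{XY}-C_X\|\to0$, so the first $K$ eigenvalue gaps of $\tilde C_{XY}$ stay bounded away from zero.

Changing the signs of the $\hat\phi_{XY}^j$ does not change $G_N^{(1)}$, so we may assume $\langle\hat\phi^j_{XY},\tilde\phi^j\rangle\ge0$. Lemma S.5 then gives $\|\hat\Pi-\Pi\|=o_P(1)$ in operator norm. Bessel's inequality gives $\|\hat\Pi\|\le1$. The path of $\hat\alpha$ is exactly
$$
t_N\sqrt N\,\hat\Pi(C_X-C_Y)+\hat\Pi(U_N^X-U_N^Y). \tag{S.5}
$$

Under $H_{1,0}$, this equals $\Pi(U_N^X-U_N^Y)+o_P(1)$ by Lemma S.3(i). Lemmas S.3(ii) and S.4(i) prove (a).

Under $H_{1,a}$, apply Lemma S.4(ii) with $v=L\hat\Pi\bar C$. Since $|v|\ge|L|/(2c_0)$ with probability tending to one,
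$$
P\big(G_N^{(1)}\le z\big)\le P\Big(\|U_N^X-U_N^Y\|_\mu\ge\frac{|L|}{2c_0(1+2\sqrt z)}\Big)+o(1).
$$
Chebyshev's inequality and Lemma S.3(i) prove (b). ∎

**Remark S.1.** Fix $L$. Suppose that the alternatives are built on the same innovations as a null pair satisfying the hypotheses of (a), and converge to it in $L^4$. Let $Z_i$ be the difference between $\mathcal X_i-C_X$ and its null counterpart. Then $\|Z_1\|_2\to0$, and $D_2(Z)$ is bounded. Blocks of length at most $\ell$ in (S.2) give
$$
\|S_m\|_2\le\lceil m/\ell\rceil^{1/2}\big(\ell\|Z_1\|_2+\sqrt3\,D_2(Z)\big).
$$
As $\ell$ is arbitrary, $\max_{m\le N}\|S_m\|_2=o(\sqrt N)$. So $U_N^X$, and likewise $U_N^Y$, differs from its null counterpart by $o_P(1)$. By (S.5) and the proof of Lemma S.4, $V$ is invertible with probability tending to one, and
$$
G_N^{(1)}\to^d\big(B_d(1)+L\nu\big)'J_d(0)^{-1}\big(B_d(1)+L\nu\big).
$$
Here $\nu=\Sigma(\Pi,\Pi)^{-1/2}\Pi\bar C$ is computed under the null pair.

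### S.2. Eigenvalues and eigenfunctions

Return to the setting of Lemma S.5. By (S.4), $\langle F\hat\phi,\phi\rangle=0$. Using also $\mathcal R\phi=0$, we obtain
$$
\begin{aligned}
|\hat\lambda-\lambda-\langle\mathcal E\phi,\phi\rangle|&=|\langle F(\hat\phi-\phi),\phi\rangle|\le6\|\mathcal E\|^2/g,\\
\|\hat\phi-\phi-\mathcal R\mathcal E\phi\|&=\|\mathcal RF(\hat\phi-\phi)-(1-s)\phi\|\le10\|\mathcal E\|^2/g^2 .
\end{aligned}\tag{S.6}
$$
These bounds do not require $\mathcal E$ to be small, so they apply to every subsample.

**Lemma S.6.** *If the laws do not depend on $N$, the path of $\rho_k=\|\mathcal E_{X,k_1}\|^2+\|\mathcal E_{Y,k_2}\|^2$ is $o_P(1)$.*

*Proof.* It suffices to treat $X$. We use Rajchman's classical subsequence of squares. For $Z_i=\mathcal X_i-C_X$, (S.3) gives
$$
E\max_{j^2\le m<(j+1)^2}\|S_m\|^2\le2\|S_{j^2}\|_2^2+2\sum_{i=1}^{2j}\|S_{j^2+i}-S_{j^2}\|_2^2\le cj^2 .
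$$
Hence $\zeta_J=\sup_{m\ge J^2}\|\mathcal E_{X,m}\|$ satisfies $E\zeta_J^2\le c\sum_{j\ge J}j^{-2}\le c/J$.

Fix $J$. The indices $k$ with $k_1<J^2$ are bounded, so their part of the path tends to zero almost surely. The remaining part has norm at most $\zeta_J\|U_N^X\|_\mu$, whose mean is at most $cJ^{-1/2}$. Let $N\to\infty$ and then $J\to\infty$. ∎

**Proof of Theorem 3.2.** Under $H_{2,0}$, (S.6) gives
$$
|\hat\theta_k-\Lambda_X\mathcal E_{X,k_1}+\Lambda_Y\mathcal E_{Y,k_2}|\le c\rho_k .
$$
By Lemma S.6, the path of $\hat\theta$ is $\Lambda_XU_N^X-\Lambda_YU_N^Y+o_P(1)$. Apply Lemmas S.3(ii) and S.4(i).

Under the alternative, Weyl's inequality shows that the path is $t_NL\bar\lambda+u$, with $\|u\|_\mu\le\sqrt M(\|U_N^X\|_\mu+\|U_N^Y\|_\mu)$. Apply Lemma S.4(ii), Lemma S.3(i) and Chebyshev's inequality. ∎

**Proof of Theorem 3.3.** We first check the signs. Fix $j\le M$, and write $\phi=\phi_X^j=\phi_Y^j$ and $\psi=\hat\phi^j_{X,N_1}$. Reversing all the $j$th recursive eigenfunctions in both samples does not change $G_N^{(3)}$, so assume $\langle\psi,\phi\rangle\ge0$. By Lemmas S.3(i) and S.5, $\langle\psi,\phi\rangle\ge1/2$ with probability tending to one.

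On this event, let $\hat\phi$ be any $j$th recursive eigenfunction from either sample, with covariance error $\mathcal E$. If $\langle\hat\phi,\phi\rangle\ge0$, then (S.6) applies. Otherwise Lemma S.5 applies to $-\hat\phi$. Since $\langle\hat\phi,\psi\rangle\ge0$, it gives
$$
1/2\le\langle\phi+\hat\phi,\psi\rangle\le\|\phi+\hat\phi\|\le3\|\mathcal E\|/g .
$$
Thus $\|\mathcal E\|\ge g/6$, and again $\|\hat\phi-\phi-\mathcal R\mathcal E\phi\|\le2+\|\mathcal E\|/g\le c\|\mathcal E\|^2$.

Let $\hat\Gamma_X$ and $\hat\Gamma_Y$ be $\Gamma_X$ and $\Gamma_Y$ with $\tilde\phi^s$ replaced by $\hat\phi^s_{XY}$. We have shown that, with probability tending to one,
$$
|\hat\eta_k-\hat\Gamma_X\mathcal E_{X,k_1}+\hat\Gamma_Y\mathcal E_{Y,k_2}|\le c\rho_k\qquad\text{for all }k .
$$
Align the signs of the $\hat\phi^s_{XY}$ as in the proof of Theorem 3.1. Lemma S.5 gives $\|\hat\Gamma_X-\Gamma_X\|+\|\hat\Gamma_Y-\Gamma_Y\|=o_P(1)$. By Lemmas S.3(i) and S.6, the path of $\hat\eta$ is $\Gamma_XU_N^X-\Gamma_YU_N^Y+o_P(1)$. Lemmas S.3(ii) and S.4(i) complete the proof. ∎

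## References

[1] Aue, A., Dette, H. and Rice, G. (2019). Two-sample tests for relevant differences in the eigenfunctions of covariance operators. arXiv:1909.06098.

[2] Berkes, I., Hörmann, S. and Schauer, J. (2011). Split invariance principles for stationary processes. *Ann. Probab.* **39** 2441–2473.

[3] Berkes, I., Horváth, L. and Rice, G. (2013). Weak invariance principles for sums of dependent random functions. *Stochastic Process. Appl.* **123** 385–403.

[4] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

[5] Bosq, D. (2000). *Linear Processes in Function Spaces*. New York: Springer.

[6] Cremers, H. and Kadelka, D. (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L^E_p$. *Stochastic Process. Appl.* **21** 305–317.

[7] Dette, H., Kokot, K. and Volgushev, S. (2020). Testing relevant hypotheses in functional time series via self-normalization. *J. R. Stat. Soc. Ser. B* **82** 629–660.

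[8] Dette, H. and Kutta, T. (2019). Detecting structural breaks in eigensystems of functional time series. arXiv:1911.07580.

[9] Hall, P. and Hosseini-Nasab, M. (2006). On properties of functional principal components analysis. *J. R. Stat. Soc. Ser. B* **68** 109–126.

[10] Hörmann, S. and Kokoszka, P. (2010). Weakly dependent functional data. *Ann. Statist.* **38** 1845–1884.

[11] Jirak, M. (2013). On weak invariance principles for sums of dependent random functionals. *Statist. Probab. Lett.* **83** 2291–2296.

[12] Lobato, I.N. (2001). Testing that a dependent process is uncorrelated. *J. Amer. Statist. Assoc.* **96** 1066–1076.

[13] Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. *J. R. Stat. Soc. Ser. B* **72** 343–366.

[14] Sun, Y. (2014). Fixed-smoothing asymptotics in a two-step generalized method of moments framework. *Econometrica* **82** 2327–2370.

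[15] Zhang, X. and Shao, X. (2015). Two sample inference for the second-order property of temporally dependent functional data. *Bernoulli* **21** 909–929. arXiv:1506.00847.
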